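\documentclass[notitlepage,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\rm\bf Lemma}
\newtheorem{definition}[theorem]{\rm\bf Definition}

\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\area}{Area}

\title[Unbounded convex domains through an area bound]{The Weyl problem for unbounded convex domains in $\HH^3$ through an area bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boundary of a convex subset of $\HH^3$ consists of a surface in $\HH^3$, which carries an induced metric, and of an ideal part, which carries a conformal structure. Schlenker proved that this data can be prescribed when the metric is given on a disjoint union of uniform quasidisks in $\CP^1$, has curvature pinched between $-1$ and $0$, and has bounded derivatives.

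We give a short proof of this theorem, which uses neither an upper bound on principal curvatures nor quasiconformal maps. It rests on a universal bound for the Euclidean area of convex surfaces in the Poincar\'e ball. The same proof applies to every open subset of $\CP^1$, and to every smooth, complete, conformal metric on it whose curvature is at least $-1$ and not identically $-1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{The Weyl problem for bounded convex domains}

Weyl asked whether every metric of positive curvature on the sphere comes from a closed convex surface in $\R^3$. In hyperbolic space, the Gauss formula moves the curvature threshold from $0$ to $-1$, and the answer is given by the following classical result \cite{alexandrov,pogorelov}.

\begin{theorem}[Alexandrov, Pogorelov] \label{tm:AP}
Let $h$ be a smooth metric on the sphere with curvature $K>-1$. Then $h$ is isometric to the induced metric on the boundary of a compact convex body in $\HH^3$ with smooth boundary.
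\end{theorem}

An unbounded convex set is in general not determined by the metric on its boundary. It is then natural to prescribe also the way in which this boundary is attached to the ideal boundary.

\subsection{Prescribing the data on the full boundary}

We identify $\HH^3$ with the open unit ball of $\R^3$ by the Poincar\'e model, so that $\partial_\infty\HH^3$ is the unit sphere $S^2$. For a convex subset $\Omega\subset\HH^3$, let $\partial_0\Omega$ be its boundary as a subset of $\R^3$. It is the disjoint union of $\partial\Omega=\partial_0\Omega\cap\HH^3$ and of $\partial_\infty\Omega=\partial_0\Omega\cap S^2$. The next notion is that of \cite[Definition 1.3]{weylgen}.

\begin{definition} \label{df:data}
Let $h$ be a complete conformal metric on an open set $U\subset\CP^1$. The pair $(U,h)$ is a {\em boundary data} for $\Omega$ if some homeomorphism $\gamma:\partial_0\Omega\to\CP^1$ has the following two properties:
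\begin{itemize}
\item it restricts to an isometry from $\partial\Omega$, with its induced length metric, onto $(U,h)$,
\item it is conformal on the interior of $\partial_\infty\Omega$.
\end{itemize}
\end{definition}

Our purpose is to give a simpler proof of the main result of \cite{weylgen}.

\begin{theorem}[Schlenker {\cite[Theorem 1.7]{weylgen}}] \label{tm:schlenker}
Let $k_0,\epsilon>0$. Suppose that the open set $U\subset\CP^1$ is a disjoint union of $k_0$-quasidisks, and that $h$ is a smooth, complete, conformal metric on $U$ whose curvature takes values in $[-1+\epsilon,-\epsilon]$ and has bounded derivatives of every order. Then $(U,h)$ is a boundary data for a convex subset of $\HH^3$.
\end{theorem}

Most of these hypotheses play no role in our argument, and we prove the following statement instead.

\begin{theorem} \label{tm:main}
Let $U\subset\CP^1$ be open, and let $h$ be a smooth, complete, conformal metric on $U$ of curvature $K\geq-1$. Assume that $K>-1$ at one point at least. Then $(U,h)$ is a boundary data for a closed convex subset $\Omega\subset\HH^3$ with non-empty interior.
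\end{theorem}

Theorem \ref{tm:schlenker} is a special case, except for $U=\emptyset$, where one takes $\Omega=\HH^3$. The condition $K\geq-1$ is forced by the Gauss formula. So Theorem \ref{tm:main} also answers the existence part of \cite[Question 1.6]{weylgen}, first raised in \cite{weylsurvey}, for all smooth metrics other than those of constant curvature $-1$.

Neither statement includes the smoothness of $\partial\Omega$, but this is automatic when $K>-1$. Indeed, by Pogorelov's regularity theorem \cite[Chapter V, \S 8, Theorem 1]{pogorelov}, a convex surface in $\HH^3$ is smooth wherever its induced metric is smooth with curvature larger than $-1$. We will not use this fact.

\subsection{Related results and sources of the argument}

\subsubsection*{The original proof}

As far as we know, the only earlier proof of Theorem \ref{tm:schlenker} in its full generality is the one in \cite{weylgen}. We take from it the general plan: truncate the conformal factor of $h$, apply Theorem \ref{tm:AP}, and pass to a limit. The use of Yau's Schwarz lemma also comes from there.

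In \cite{weylgen} the limit is controlled by a uniform bound on the principal curvatures, which makes the Gauss maps uniformly quasiconformal. This requires gradient estimates obtained through the Thurston metric, bounds on all derivatives of the approximating curvatures, a lower bound on the injectivity radius, and a compactness theorem of Labourie \cite{labourie}. Conformality at infinity is then deduced from the classification of complete flat surfaces in $\HH^3$ \cite{volkov}. None of these steps is needed here.

\subsubsection*{Domains bounded by a quasicircle}

When $U$ is the complement of a quasicircle and $K\in[-1,0)$ is constant, existence is due to Bonsante, Danciger, Maloni and Schlenker \cite{convexhull}. For variable curvature, Chen and Schlenker \cite{chen} treat a quasidisk and the complement of a quasicircle, by approximation with quasifuchsian manifolds. See \cite[\S 1.4]{weylgen} for further results, including those of Mesbah.

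\subsubsection*{Ideal boundaries made of disks and points}

Luo and Wu \cite{luo-wu} study a different normalization, in which each component of $\partial_\infty\Omega$ is required to be a round disk or a point. Zhao \cite{zhao} recently extended their existence result from hyperbolic metrics to metrics of curvature at least $-1$ in the sense of Alexandrov.

The work of Luo and Wu is the closest to ours in its method. Using nearest-point projections, they show that a convex surface in the Poincar\'e ball has Euclidean area at most $16\pi$. They combine this with transboundary extremal length to obtain equicontinuity of conformal maps. Lemma \ref{lm:area} below is a localized form of their area bound.

\subsubsection*{Limits of conformal parameterizations}

Our equicontinuity argument is the classical Courant--Lebesgue lemma with a three-point normalization \cite{courant}. The principle that a quadratic upper bound on the area of balls prevents a conformal parameterization from collapsing a continuum is known from the uniformization of metric surfaces, see Rajala \cite{rajala} and Ntalampekos and Romney \cite{ntalampekos}. The convergence of induced metrics on convex surfaces goes back to Alexandrov \cite{alexandrov}. We prove directly what we need of these three facts.

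\subsection{Questions left aside}

We do not discuss uniqueness, or the dual problem for the third fundamental form. We also leave out the case $K\equiv-1$. There one has to expect flat limits: the hyperbolic thrice-punctured sphere, for instance, is the double of an ideal triangle.

\subsection{Outline of the proof and content of the paper}

Section \ref{sc:background} fixes notations and recalls the Schwarz lemma and the length-area inequality. In Section \ref{sc:approximation} we approximate $h$ by metrics $h_n$ on $\CP^1$, and Theorem \ref{tm:AP} gives isometries $\phi_n:(\CP^1,h_n)\to\partial\Omega_n$. Section \ref{sc:bounds} shows that the $\partial\Omega_n$ have quadratic Euclidean area growth, and that the $\Omega_n$ can be moved so as to contain a fixed ball.

The proof is completed in Section \ref{sc:proofs}. Since the Poincar\'e model is conformal, the $\phi_n$ are conformal as maps to $\R^3$. Two applications of the length-area inequality show that a subsequence converges to a homeomorphism $\phi:\CP^1\to\partial_0\Omega$. A comparison of lengths shows that $\phi$ is isometric on $U$, and an integration by parts shows that it is conformal in the interior of the complement. Apart from textbook facts, the proof uses only Theorems \ref{tm:AP} and \ref{tm:yau}.

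\section{Background} \label{sc:background}

\subsection{Conformal metrics}

We fix a round conformal metric $c_1$ of curvature $1$ on $\CP^1$, and write $C(a,t)$ for its circle of center $a$ and radius $t$. Our Laplacian is the trace of the Hessian; this sign is opposite to that of \cite{weylgen}. If $f$ is a positive function, the metric $c_1/f$ has curvature
\begin{equation} \label{eq:K}
K[f]=f\Big(1+\frac12\Delta\log f\Big)=f+\frac12\Delta f-\frac{|df|^2}{2f}~,
\end{equation}
where $\Delta$ and the norm refer to $c_1$. We need the one-dimensional case of the Schwarz lemma of \cite{yau}.

\begin{theorem}[Yau] \label{tm:yau}
Let $S$ be a Riemann surface with a complete conformal metric $h$ of curvature at least $-\kappa$, where $\kappa>0$. Let $S'$ be a Riemann surface with a conformal metric $h'$ of curvature $-1$. Then $F^*h'\leq\kappa h$ for every holomorphic map $F:S\to S'$.
\end{theorem}

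\subsection{Surfaces in the Poincar\'e ball}

The hyperbolic metric is $\sigma^{-2}|dx|^2$, where
$$ \sigma(x)=\frac{1-|x|^2}{2}~. $$
The notations $B(p,r)$, $\area$ and $dA$ always refer to the Euclidean metric, while $L$ denotes hyperbolic length.

Let $\Sigma$ be the smooth boundary of a convex body in $\HH^3$, and let $\nu$ be its exterior Euclidean unit normal. Its hyperbolic principal curvatures $k_1,k_2\geq0$ are related to its Euclidean principal curvatures $k_1^e,k_2^e$, and to the curvature $K$ of its hyperbolic induced metric, by
\begin{equation} \label{eq:k}
k_i=\sigma k_i^e+\langle x,\nu\rangle~,\qquad k_1k_2=K+1~.
\end{equation}
We will twice use the Klein model, in which hyperbolic convexity is Euclidean convexity. One passes to it by the map $x\mapsto 2x/(1+|x|^2)$, which preserves each ray from the origin.

\subsection{The length-area inequality}

\begin{lemma} \label{lm:length-area}
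Let $\phi$ be a conformal diffeomorphism from $\CP^1$ to a smooth surface $\Sigma\subset\R^3$, let $w:\Sigma\to\R^k$ be smooth, and let $a\in\CP^1$. Denote by $\ell(t)$ the Euclidean length of the restriction of $w\circ\phi$ to $C(a,t)$. Then
$$ \int_0^\pi\ell(t)^2\,\frac{dt}{t}\leq2\pi\int_\Sigma\|dw\|^2dA~, $$
where $\|\cdot\|$ is the operator norm.
\end{lemma}

\begin{proof}
The circle $C(a,t)$ has length at most $2\pi t$, so the Cauchy--Schwarz inequality gives
$$ \ell(t)^2\leq2\pi t\int_{C(a,t)}\|d(w\circ\phi)\|^2ds~. $$
Divide by $t$ and integrate. Since $\phi$ is conformal, the integral of $\|d(w\circ\phi)\|^2$ over $\CP^1$ equals that of $\|dw\|^2$ over $\Sigma$.
\end{proof}

\section{Approximation by metrics on $\CP^1$} \label{sc:approximation}

From now on $(U,h)$ satisfies the hypotheses of Theorem \ref{tm:main}. We write $h=c_1/f$ on $U$, and set $f=0$ outside $U$.

\subsection{The conformal factor at the boundary}

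\begin{lemma} \label{lm:f}
The function $f$ is continuous on $\CP^1$.
\end{lemma}

\begin{proof}
Let $a\in\partial U$. Suppose first that two other points $a',a''$ lie outside $U$, and let $h'$ be the complete hyperbolic metric on $\CP^1\setminus\{a,a',a''\}$. Theorem \ref{tm:yau}, applied to the inclusion of each component of $U$, bounds $h'$ by a fixed multiple of $h$. Since $h'/c_1\to\infty$ at $a$, we get $f\to0$ at $a$.

If there are no such points, remove two points from $U$ and change $h$ conformally, in small disks around them, so as to create two hyperbolic cusps. The new metric is complete, has curvature bounded from below, and equals $h$ near $a$. The same argument applies to it.
\end{proof}

\subsection{The approximating metrics}

Choose a smooth convex function $\chi$ on $[0,\infty)$ such that $\chi(s)=2$ near $s=0$ and $\chi(s)=s+1$ for $s\geq2$. For $n\geq1$, set
$$ \chi_n(s)=\frac{\chi(ns)}{n}~,\qquad h_n=\frac{c_1}{\chi_n(f)}~. $$
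By convexity,
\begin{equation} \label{eq:chi}
0\leq\chi_n'\leq1~,\qquad\chi_n(s)-s\chi_n'(s)\geq\chi_n(s)-s\geq\frac1n~.
\end{equation}
In particular $\chi(s)/s$ is decreasing, so that $\chi_n(s)$ decreases to $s$ as $n\to\infty$.

\begin{lemma} \label{lm:hn}
The $h_n$ form an increasing sequence of smooth conformal metrics on $\CP^1$, which converges to $h$ smoothly on compact subsets of $U$. The curvature $K_n$ of $h_n$ is larger than $-1$ everywhere, and is positive outside $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:f}, we have $h_n=(n/2)c_1$ in a neighborhood of $\CP^1\setminus U$. So $h_n$ is smooth, and $K_n=2/n$ outside $U$. On a compact subset of $U$ we have $\chi_n(f)=f+1/n$ for large $n$, which gives the convergence. Finally, on $U$, equation \eqref{eq:K} yields
$$ K_n-\chi_n'K=(\chi_n-f\chi_n')\Big(1+\frac{\chi_n'|df|^2}{2f\chi_n}\Big)+\frac12\chi_n''|df|^2~, $$
where $\chi_n$ and its derivatives are evaluated at $f$. By \eqref{eq:chi} the right-hand side is positive, and $\chi_n'K\geq-1$.
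\end{proof}

Theorem \ref{tm:AP} now provides compact convex bodies $\Omega_n\subset\HH^3$ with smooth boundary, and isometries
$$ \phi_n:(\CP^1,h_n)\to\partial\Omega_n~. $$
The $\phi_n$ are also conformal for the Euclidean metric on $\partial\Omega_n$, so Lemma \ref{lm:length-area} applies to them.

\section{Bounds on area and thickness} \label{sc:bounds}

\subsection{Quadratic area growth}

The following estimate localizes the area bound of Luo and Wu \cite[\S 4]{luo-wu}.

\begin{lemma} \label{lm:area}
Let $\Omega\subset\HH^3$ be a compact convex body with smooth boundary. For all $p\in\R^3$ and $r>0$,
$$ \area(\partial\Omega\cap B(p,r))\leq16\pi r^2~. $$
In particular $\area(\partial\Omega)\leq16\pi$. Moreover, if $|p|\leq1$ and $\delta>0$, then
\begin{equation} \label{eq:log}
\int_{\partial\Omega}\frac{dA}{|x-p|^2+\delta^2}\leq16\pi\log\Big(1+\frac4{\delta^2}\Big)~.
\end{equation}
\end{lemma}

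\begin{proof}
Let $P:\HH^3\setminus\Omega\to\partial\Omega$ be the hyperbolic nearest-point projection, and let $y$ be at distance $t>0$ from $\Omega$. The normal flow from $\partial\Omega$ stretches the principal directions by $\cosh t+k_i\sinh t$, so the hyperbolic norm of $dP_y$ is at most $1/\cosh t$. The gradient of $\log\sigma$ at $x$ has hyperbolic norm $|x|<1$, so $\sigma(P(y))\leq e^t\sigma(y)$. The Euclidean norm of $dP_y$ is therefore at most $e^t/\cosh t\leq2$.

Choose $s<1$ with $\Omega\subset B(0,s)$, and let $Q=B(p,r)\cap B(0,s)$. The exterior normal geodesic ray from a point of $\partial\Omega\cap B(p,r)$ starts in $Q$ and eventually leaves it. Hence $\partial\Omega\cap B(p,r)\subset P(\partial Q\setminus\Omega)$. As $Q$ is a Euclidean convex subset of $B(p,r)$, we have $\area(\partial Q)\leq4\pi r^2$, and the first inequality follows.

If $|p|\leq1$, then $\partial\Omega\subset B(p,2)$. The function $1/(r^2+\delta^2)$ is decreasing in $r$, so an integration by parts bounds the left-hand side of \eqref{eq:log} by $16\pi\int_0^2 2r\,(r^2+\delta^2)^{-1}dr$, which is the right-hand side.
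\end{proof}

\subsection{A ball inside the convex bodies}

This is the only place where we use that $K>-1$ somewhere.

\begin{lemma} \label{lm:ball}
After extracting a subsequence and composing the $\phi_n$ with isometries of $\HH^3$, the following properties hold.
\begin{enumerate}
\item All the $\Omega_n$ contain a fixed ball $B(0,r_0)$, with $r_0>0$.
\item There are $z_1,z_2,z_3\in\CP^1$ whose images by $\phi_n$ converge to three distinct points.
\item The $\phi_n$ preserve orientation, where $\partial\Omega_n$ is oriented by its exterior normal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\subset U$ be a closed round disk on which $K>-1$, and move $\Omega_n$ so that $\phi_n$ sends the center of $D$ to $0$. Since $h_n\leq h$, the restrictions $\phi_n|_D$ are uniformly Lipschitz. So a subsequence converges uniformly to a map $\phi_D:D\to\HH^3$. We claim that $\phi_D(D)$ is not contained in a hyperbolic plane.

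Suppose that it is. In the Klein model, and in suitable coordinates, $S_n=\phi_n(D)$ then lies in a slab $\{|x_3|\leq\delta_n\}$, where $0<\delta_n\to0$. The $S_n$ stay in a compact subset of the ball. On this subset the Klein metric and the Euclidean metric are uniformly comparable. So are the two second fundamental forms of any surface, because the two metrics have the same unparameterized geodesics. Since $h_n\to h$ smoothly on $D$ and $k_1k_2=K_n+1$, there is $\epsilon>0$ such that, for large $n$, the Euclidean area and the Euclidean Gauss curvature of $S_n$ are both at least $\epsilon$.

Let $N=(N_1,N_2,N_3)$ be the Euclidean Gauss map of $S_n$, which is injective by strict convexity, and let $\theta>0$. The part of $S_n$ where $|N_1|\leq\theta$ is sent by $N$ into a band of area at most $4\pi\theta$, so its area is at most $4\pi\theta/\epsilon$. The projection of $S_n$ along the $x_1$-axis has Jacobian $|N_1|$, is at most two-to-one, and takes values in a rectangle of area $4\delta_n$. So the rest of $S_n$ has area at most $8\delta_n/\theta$. Taking $\theta=\sqrt{\delta_n}$, we see that the area of $S_n$ tends to $0$. This contradiction proves the claim.

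There are thus $z_1,\dots,z_4\in D$ whose images by $\phi_D$ span a non-degenerate tetrahedron. Apply one more isometry, independent of $n$, to bring $0$ into its interior. Since $\Omega_n$ contains the tetrahedron with vertices $\phi_n(z_i)$, we obtain (1) for large $n$, as well as (2). For (3), extract again and compose if necessary with a fixed reflection in a plane through $0$.
\end{proof}

\section{Proof of the main result} \label{sc:proofs}

We normalize the $\phi_n$ as in Lemma \ref{lm:ball}. The radial projections
$$ g_n=\frac{\phi_n}{|\phi_n|}:\CP^1\to S^2 $$
are then orientation-preserving diffeomorphisms, and
$$ \Omega_n=\{s\xi~|~\xi\in S^2,\ 0\leq s\leq R_n(\xi)\}~,\qquad\phi_n=(R_n\circ g_n)\,g_n~, $$
for some functions $R_n:S^2\to[r_0,1)$.

In the Klein model, the gauge function of $\Omega_n$ is convex and $(1/r_0)$-Lipschitz, and its restriction to $S^2$ is $(1+R_n^2)/2R_n$. After extraction these gauge functions converge to a convex Lipschitz function. So $R_n$ converges uniformly to a continuous function $R:S^2\to[r_0,1]$, which is locally Lipschitz where $R<1$, and
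$$ \Omega=\{s\xi~|~\xi\in S^2,\ 0\leq s\leq R(\xi)\}\cap\HH^3 $$
is a closed convex subset of $\HH^3$ containing $B(0,r_0)$. The map $\xi\mapsto R(\xi)\xi$ is a homeomorphism from $S^2$ to $\partial_0\Omega$.

\subsection{Convergence to a homeomorphism}

\begin{lemma} \label{lm:equicontinuous}
The sequence $(g_n)$ is equicontinuous.
\end{lemma}

\begin{proof}
The limits of the $\phi_n(z_i)$, for $i=1,2,3$, are distinct points of $\partial_0\Omega$. So the $g_n(z_i)$ have distinct limits too. Let $\eta>0$ be small enough that, for large $n$, no round disk of radius $\eta$ in $S^2$ contains two of the $g_n(z_i)$.

Let $a\in\CP^1$, and apply Lemma \ref{lm:length-area} to $\phi_n$ and $w(x)=x/|x|$. We have $\|dw\|\leq1/r_0$ on $\partial\Omega_n$. So, by Lemma \ref{lm:area}, the length $\ell(t)$ of $g_n(C(a,t))$ satisfies
$$ \int_0^\pi\ell(t)^2\,\frac{dt}t\leq\frac{32\pi^2}{r_0^2}~. $$
The integral of $dt/t$ over $[\delta,\sqrt\delta]$ tends to infinity as $\delta\to0$. Hence, if $\delta$ is small enough, independently of $a$ and $n$, there is $t\in[\delta,\sqrt\delta]$ with $\ell(t)<\eta$. The curve $g_n(C(a,t))$ then lies in a round disk $W$ of radius $\eta$.

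The set $g_n^{-1}(S^2\setminus W)$ is connected and does not meet $C(a,t)$. So $g_n$ maps one of the two sides of $C(a,t)$ into $W$. For small $\delta$, the side which does not contain $a$ contains two of the $z_i$, and so it is not mapped into $W$ when $n$ is large. Therefore $g_n$ maps the disk of center $a$ and radius $\delta$ into $W$.
\end{proof}

After a last extraction, $g_n$ converges uniformly to a continuous map $g$, which is onto because the $g_n$ are. It follows that $\phi_n$ converges uniformly, in $\R^3$, to the continuous surjection
$$ \phi=(R\circ g)\,g:\CP^1\to\partial_0\Omega~. $$

\begin{lemma} \label{lm:injective}
The map $\phi$ is injective. Consequently $\phi$ and $g$ are homeomorphisms.
\end{lemma}

\begin{proof}
Suppose that $\phi(a)=\phi(b)=p$, where $a$ and $b$ are at spherical distance $d>0$. We will show that $\phi=p$ on the open disk of center $a$ and radius $d$. The same then holds near every point of $\phi^{-1}(p)$, so this fiber is both open and closed. This is absurd, since $\phi$ is not constant.

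The shortest arc of $S^2$ from $g_n(a)$ to $g_n(b)$ shrinks to the point $p/|p|$. Its preimage by $g_n$ is a path from $a$ to $b$, along which $\phi_n$ tends uniformly to $p$. This path meets $C(a,t)$ for every $t\in(0,d)$.

Assume that $\phi$ takes a value other than $p$ in the disk. There are then $\eta>0$ and a non-trivial interval $J\subset(0,d)$ such that, for large $n$, every $C(a,t)$ with $t\in J$ contains a point where $|\phi_n-p|\geq\eta$. Fix $\delta\in(0,\eta/2)$. For large $n$, each of these circles also contains a point where $|\phi_n-p|\leq\delta$. Let
$$ w(x)=\frac12\log\big(|x-p|^2+\delta^2\big)~,\qquad\text{so that}\qquad\|dw\|^2\leq\frac1{|x-p|^2+\delta^2}~. $$
On each of these circles, $w\circ\phi_n$ varies by at least $\log(\eta/2\delta)$. Lemma \ref{lm:length-area} and \eqref{eq:log} give
$$ \Big(\log\frac\eta{2\delta}\Big)^2\int_J\frac{dt}t\leq32\pi^2\log\Big(1+\frac4{\delta^2}\Big)~. $$
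This inequality fails for small $\delta$.
\end{proof}

\subsection{The induced metric of the limit}

\begin{lemma} \label{lm:isometry}
We have $\phi(U)=\partial\Omega$, and $\phi:(U,h)\to\partial\Omega$ preserves the lengths of paths.
\end{lemma}

\begin{proof}
Let $\alpha$ be a non-constant path in $U$ of finite length $L_h(\alpha)$. Since $h_n\leq h$, we have $L(\phi_n\circ\alpha)\leq L_h(\alpha)$. If $\phi\circ\alpha$ met $S^2$, the Euclidean diameter of $\phi_n\circ\alpha$ would tend to $0$, which contradicts the injectivity of $\phi$. So $\phi(U)\subset\partial\Omega$. By lower semicontinuity of length, $L(\phi\circ\alpha)\leq L_h(\alpha)$.

Conversely, let $\beta$ be a non-constant rectifiable path in $\partial\Omega$, and let $\alpha=\phi^{-1}\circ\beta$. Put $\lambda_n=\max_{S^2}(R_n/R)$, so that $\lambda_n\to1$. For large $n$, the dilated path $\lambda_n\beta$ lies in $\HH^3$ and outside the interior of $\Omega_n$. Its length tends to $L(\beta)$, and its distance to $\Omega_n$ tends uniformly to $0$. Let $\beta_n$ be its hyperbolic nearest-point projection to $\Omega_n$. This projection does not increase lengths, so
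$$ \beta_n\subset\partial\Omega_n~,\qquad\beta_n\to\beta\ \text{ uniformly}~,\qquad\limsup L(\beta_n)\leq L(\beta)~. $$

Let $\alpha_n=\phi_n^{-1}\circ\beta_n$. Then $\phi\circ\alpha_n\to\beta$ uniformly, and so $\alpha_n\to\alpha$ uniformly by Lemma \ref{lm:injective}. For $m\leq n$ we have $L_{h_m}(\alpha_n)\leq L_{h_n}(\alpha_n)=L(\beta_n)$. Letting $n\to\infty$ gives $L_{h_m}(\alpha)\leq L(\beta)$. Letting then $m\to\infty$ gives, by monotone convergence,
$$ \int_\alpha\frac{ds}{\sqrt f}\leq L(\beta)<\infty~, $$
where $ds$ is the length element of $c_1$. The integrand is infinite outside $U$, so $\alpha$ meets $U$. Since $h$ is complete, $\alpha$ cannot leave $U$. Thus $\alpha\subset U$ and $L_h(\alpha)\leq L(\beta)$.

Finally, $\partial\Omega$ is locally a Lipschitz graph, so each of its points lies on such a path $\beta$. Therefore $\phi^{-1}(\partial\Omega)\subset U$.
\end{proof}

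\subsection{Conformality at infinity}

Let $V$ be the interior of $\CP^1\setminus U$. By Lemmas \ref{lm:injective} and \ref{lm:isometry}, $\phi$ coincides with $g$ on $V$, and maps $V$ onto the interior of $\partial_\infty\Omega$.

\begin{lemma} \label{lm:conformal}
The map $g$ is conformal on $V$.
\end{lemma}

\begin{proof}
We work on a small disk in $V$, with a holomorphic coordinate $z$. Laplacians, norms and integrals refer to $|dz|^2$. Write $\phi_n^*|dx|^2=\mu_n|dz|^2$ and $\sigma_n=\sigma\circ\phi_n$. Then $\int\mu_n\leq16\pi$ by Lemma \ref{lm:area}, and $\sigma_n\to0$ uniformly because $|\phi|=1$ on $V$.

We first show that $d\sigma_n\to0$ in $L^2_{\rm loc}$. Since $K_n>0$ on $V$, equation \eqref{eq:k} gives $k_1+k_2\geq2\sqrt{k_1k_2}\geq2$. Since $\langle\phi_n,\nu\rangle\leq1$, it also gives $k_1^e+k_2^e\geq0$. Moreover $\langle\phi_n,\nu\rangle\geq0$, because $\Omega_n$ is star-shaped with respect to $0$. The conformal immersion $\phi_n$ satisfies $\Delta\phi_n=-\mu_n(k_1^e+k_2^e)\nu$, and therefore
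$$ \Delta\sigma_n=-2\mu_n-\langle\phi_n,\Delta\phi_n\rangle\geq-2\mu_n~. $$
It follows that $\frac12\Delta(\sigma_n^2)\geq|d\sigma_n|^2-2\sigma_n\mu_n$. For any smooth, compactly supported function $\psi\geq0$, we obtain
$$ \int\psi\,|d\sigma_n|^2\leq\frac12\int\sigma_n^2\,\Delta\psi+2\int\psi\,\sigma_n\mu_n\longrightarrow0~. $$

Now let $\rho_n=|\phi_n|$. Since $\rho_n\geq r_0$ and $d\sigma_n=-\rho_nd\rho_n$, we also have $d\rho_n\to0$ in $L^2_{\rm loc}$. Shrinking the disk, we may assume that for large $n$ the $g_n$ send it into a fixed compact subset of a positively oriented conformal chart $\zeta$ of $S^2$. Write the round metric in this chart as $e^{2v}|d\zeta|^2$, and set $\zeta_n=\zeta\circ g_n$. In polar coordinates on $\R^3$,
$$ \mu_n|dz|^2=d\rho_n^2+\rho_n^2\,e^{2v\circ g_n}|d\zeta_n|^2~. $$
The coefficient of $dz^2$ on the right-hand side must vanish, so
$$ \rho_n^2\,e^{2v\circ g_n}\,|\partial_z\zeta_n|\,|\partial_{\bar z}\zeta_n|=|\partial_z\rho_n|^2~. $$
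As $g_n$ preserves orientation, $|\partial_{\bar z}\zeta_n|\leq|\partial_z\zeta_n|$. Hence $|\partial_{\bar z}\zeta_n|$ is bounded by a fixed multiple of $|\partial_z\rho_n|$, and tends to $0$ in $L^2_{\rm loc}$. The uniform limit $\zeta\circ g$ of the $\zeta_n$ is thus holomorphic, by Weyl's lemma. It is injective, so it is conformal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tm:main} and \ref{tm:schlenker}]
The set $\Omega$ constructed above is closed and convex, and has non-empty interior. By Lemma \ref{lm:injective}, $\gamma=\phi^{-1}$ is a homeomorphism from $\partial_0\Omega$ to $\CP^1$. By Lemma \ref{lm:isometry} it restricts to an isometry from $\partial\Omega$ onto $(U,h)$, and by Lemma \ref{lm:conformal} it is conformal on the interior of $\partial_\infty\Omega$. So $(U,h)$ is a boundary data for $\Omega$. This proves Theorem \ref{tm:main}, and with it Theorem \ref{tm:schlenker}.
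\end{proof}

\end{document}
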